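# Bayesian Online Selection on Minor-Closed Classes of Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vendor receives independent random offers for the elements of a matroid, in a known order, and may sell only an independent set. We ask for which matroids polynomial time suffices to come arbitrarily close to the optimal online policy, or "philosopher". Polynomial-time approximation schemes (PTASs) are known for certain laminar instances, while DeHaan and Pashkovich proved that graphic matroids are hard to approximate.

We settle the question for every minor-closed class of regular matroids. Unless NP = RP, such a class admits a randomized PTAS if and only if it contains neither all graphic nor all cographic matroids. In particular, there is a PTAS for the graphic matroids of planar graphs and of graphs excluding any fixed minor. The arrival order and the distributions are arbitrary. The same method gives a PTAS for matroids of bounded branch-width over a finite field, and for online Bayesian matching in minor-free graphs. We also show that on binary matroids no polynomial-time policy guarantees a constant fraction greater than $4/5$ of the philosopher's revenue, unless NP = RP.

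## 1 Introduction

Consider a vendor who meets buyers one at a time and must answer each offer on the spot. The vendor knows the distribution of every offer and the order of the buyers. The accepted offers must form an independent set of a matroid.

The classical benchmark is the *prophet*, who sees all offers in advance. The vendor can earn half of the prophet's revenue, both for a single item [20] and for any matroid [18], and this is best possible. That loss comes from missing information. To measure the loss that comes from computation, one compares with the *philosopher*, who has the vendor's information and unlimited time.

Anari, Niazadeh, Saberi and Shameli [2] gave a PTAS against the philosopher for laminar matroids of bounded depth. DeHaan and Pashkovich [6] gave one for laminar matroids whose elements arrive in an order close to "left-to-right". They also proved that graphic matroids are PSPACE-hard to approximate within some constant. *Which matroids allow an efficient vendor to match the philosopher, whatever the distributions and the arrival order?*

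### 1.1 Our Results

Our main result answers this question for minor-closed classes of regular matroids. All policies in this paper may be randomized.

**Theorem 1.** *Let $\mathscr M$ be a minor-closed class of regular matroids. If some graphic matroid and some cographic matroid lie outside $\mathscr M$, then Bayesian online selection on $\mathscr M$ has a PTAS. Otherwise it has no PTAS unless NP = RP.*

In particular, forests in a minor-closed class of graphs can be selected near-optimally exactly when the class omits some complete graph. To our knowledge, no PTAS was known even for series-parallel graphs.

The method applies beyond regular matroids. Over any fixed finite field, we obtain a PTAS for matroids of bounded branch-width, and hence for every minor-closed class that omits the matroid of some planar graph (Theorem 3). We also obtain a PTAS for online Bayesian matching in minor-free graphs (Theorem 4). This covers edge arrivals and the vertex-arrival problem of Papadimitriou, Pollner, Saberi and Wajc [22], which is PSPACE-hard to approximate on general bipartite graphs.

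On the negative side, we show that the ratio $4/5$ cannot be beaten on binary matroids (Theorem 5). The hardness constant in [6] is an unspecified number below $1$.

The constants in our running times are enormous. We do not determine the best ratio for general matroids, and we leave open whether Theorem 1 extends to all binary matroids.

### 1.2 Our Techniques

**PTAS for Bounded Depth.** Offline schemes for minor-free graphs follow Baker [3]: delete a few edges, then solve a bounded-treewidth instance by dynamic programming. The second step fails online. Arrivals from different sides of a separator are interleaved, so the philosopher has exponentially many states.

Nor can we contract a small separator. Take $K_{2,n}$ with hubs $z,z'$. Let the edges at $z$ arrive first, with value $1$. Then let each edge at $z'$ have value $1/p$ with a tiny probability $p$. The philosopher earns about $2n$, but only $n$ once $z$ and $z'$ are identified.

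We keep the separator. For instances with a recursive decomposition of bounded depth, we find a low-dimensional *hub* that separates a few heavy elements and many light parts. The parts affect one another only through a small number of large offers. We show that news of these offers can be delayed until the end of a short time block (Lemma 5). The behaviour of all the parts is then summarized by a vector of constant dimension. A martingale argument shows that even the philosopher, who coordinates the parts, produces a vector that independent policies can nearly match (Lemma 6). We find those policies recursively.

**Reduction to Bounded Depth.** We show that in the classes above, all long circuits can be destroyed by deleting each element with small probability. For graphs this is related to the fractional treedepth-fragility studied by Dvořák and Sereni [11]. Matroids have no vertices to delete, so we cut a separation by deleting the supports of random linear functionals (Lemma 9).

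**Hardness.** As in [6, 22], rare offers of high value test the choices made in a first phase. We use them to test parity equations and, for cographic matroids, tree augmentations.

### 1.3 Further Related Work

Constant-factor approximations of the philosopher are known for matching [5, 22] and for combinatorial allocation [26]. Teng and Yang [27] prove APX-hardness for matching with i.i.d. arrivals by a reduction from Max-Cut. AmaniHamedani et al. [1] give an approximation scheme for Bayesian optimal stopping.

Several of our tools have precedents. Grouping steps into blocks appears in approximation schemes for stochastic dynamic programs [13, 24]. Coordinating small subproblems through prices is used in [2, 6] and, much earlier, for restless bandits [30, 31]. Our notion of depth, and its relation to circuit length, follow Kardoš, Král', Liebenau and Mach [17].

## 2 Problem Definition and Preliminaries

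Fix a finite field $\mathbb F$ with $q$ elements. Matroids are given by vectors over $\mathbb F$, and regular matroids by binary vectors. We refer to [21] for matroid terminology. Following [6], we call the vendor the *gambler*.

Elements $1,\dots,n$ arrive in this order. Their values are independent and nonnegative, with explicitly listed finite distributions. Let $OPT$ be the largest expected gain of an online policy. A *PTAS* provides, for every fixed $\epsilon>0$, a polynomial-time policy with expected gain at least $(1-\epsilon)OPT$. Running time includes preprocessing, and a draw from an explicit distribution counts as one step. We assume $\epsilon\le 1/2$.

We work with a more general problem, *subspace selection*. Element $t$ has a linear map $\iota_t$ from $\mathbb F^k$ to a common vector space, with image $X_t$. It also has an independent random *valuation* $v_t$, which assigns a nonnegative number to each subspace of $\mathbb F^k$, with $v_t(0)=0$. Write $\|v_t\|=\max_Y v_t(Y)$.

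The gambler holds a subspace $S$, initially $0$. After seeing $v_t$, the gambler chooses a *move*: a subspace $Y\subseteq\mathbb F^k$ such that $\iota_t(x)\notin S$ for all nonzero $x\in Y$. The gambler gains $v_t(Y)$, and $S$ becomes $S+\iota_t(Y)$. Matroid selection is the case $k=1$.

Suppose that we remove elements, or replace valuations by functions of themselves. A policy for the new instance can still simulate a policy for the old one, by drawing the missing information from its conditional distribution. This gives the following.

**Observation 1.** *If each element is deleted with probability at most $\epsilon$, independently of the values, then the expected optimum of the remaining instance is at least $(1-\epsilon)OPT$.*

For a set $G$ of elements, let $X(G)=\sum_{t\in G}X_t$. Disjoint sets $G_1,G_2,\dots$ are *independent modulo* a subspace $B$ if the images of the spaces $X(G_i)$ in the quotient by $B$ form a direct sum.

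**Definition 1.** A set $E$ of elements has *depth $0$ over $B$* if $X(E)\subseteq B$. It has *depth at most $d$ over $B$* if it can be partitioned into *groups* that are independent modulo $B$, where each group $G$ has a vector $b_G\in X(G)$ such that $G$ has depth at most $d-1$ over $B+\langle b_G\rangle$. The nested groups and their vectors form a *depth decomposition*. If $B$ is not mentioned, it is $0$.

## 3 Bounded-Depth Bayesian Selection

In this section we prove an additive guarantee.

**Theorem 2.** *Fix $q,k,d$ and $\epsilon$. Given a subspace selection instance with a decomposition of depth $d$, there is a polynomial-time policy with expected gain at least $OPT-\epsilon\sum_t\mathbb E\|v_t\|$.*

### 3.1 Signals and Reports

For the induction, a subproblem must be able to communicate with its surroundings. An *extended instance* has three additional features.

- **A boundary.** This is a subspace $B$. A move $Y$ is feasible only if $\iota_t(x)\notin S+B$ for all nonzero $x\in Y$.
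- **Signals.** The arrival order is cut into $m$ fixed, possibly empty, intervals called *epochs*. Before each epoch, an independent uniform signal from an alphabet of size at most $N$ is revealed. The move at $t$ gains $c(\sigma)v_t(Y)$, where $\sigma$ is the sequence of signals so far and $c(\sigma)\in[0,1]$ is given.
- **Reports.** Before seeing $v_t$, the gambler names a subspace $R\subseteq\mathbb F^k\times B$ that contains
$$\rho_t^B(S):=\{(x,b)\in\mathbb F^k\times B:\ \iota_t(x)-b\in S\},$$
and gains a given amount $f_t(\sigma,R)\ge0$.

We say that $R$ *permits* $Y$ if no pair $(x,b)\in R$ has $0\ne x\in Y$. Thus $Y$ is feasible exactly when $\rho_t^B(S)$ permits it. To *pass* is to report the whole space and choose $Y=0$, which is always legal. A report can always be enlarged, so we may assume that $f_t$ is nonincreasing in $R$.

The *weight* of $t$ is $w_t=\mathbb E\|v_t\|+\max f_t$, and $w(G)=\sum_{t\in G}w_t$. Theorem 2 is a special case of the next statement.

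**Proposition 1.** *Fix $q,k,d,m,N,\epsilon$ and a bound on $\dim B$. Given an extended instance on a set $E$ with a decomposition of depth $d$ over $B$, there is a polynomial-time policy with expected gain at least $OPT-\epsilon\, w(E)$.*

We use induction on $d$, for all values of the other parameters at once. If $d=0$, only $Y=0$ is feasible, and the gambler makes the best legal report each time.

Let $d\ge1$. The top-level groups are independent modulo $B$, and $S\cap B=0$ at all times. Hence $\rho^B_t(S)$ depends only on the moves made in the group of $t$, and the groups can be solved separately. We therefore assume that $E$ is a single group. The case $w(E)=0$ is trivial, so we scale to $w(E)=1$. The numbers $w_t$ stay fixed from now on and serve as upper bounds.

### 3.2 Relaxed Game and Algorithm

#### Heavy and Light Parts

**Lemma 1.** *At a loss of $\epsilon$, we may assume that $\|v_t\|\le1/\epsilon$ always holds.*

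*Proof.* Call $v_t$ *huge* if $\|v_t\|>1/\epsilon$. Replace huge valuations by zero, and add
$$c(\sigma)\,\mathbb E\Big[\mathbf 1[v_t\text{ is huge}]\max_{Y\text{ permitted by }R}v_t(Y)\Big]$$
to $f_t(\sigma,R)$. Weights do not increase. The optimum does not decrease: simulate the old optimal policy, report $\rho_t^B$ of its subspace, and skip its moves on huge valuations.

Conversely, follow a policy for the new instance until the first huge valuation. Then make the best move permitted by the current report, and pass from then on. If no huge valuation precedes $t$, the two policies have the same conditional expected gain at $t$. Otherwise the conditional loss at $t$ is at most $w_t$. By Markov's inequality, a huge valuation occurs with probability at most $\epsilon$. ∎

View the depth decomposition as a tree with root $E$ and $d$ levels of groups, followed by a level of single elements. Given $\delta\in(0,1)$, *open* every group of weight greater than $\delta$. The *hub* $H$ is spanned by $B$ and the vectors $b_G$ of the opened groups. Its dimension is at most
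$$h:=\dim B+\lceil d/\delta\rceil .$$

The *parts* are the unopened sets whose parent is opened. They partition $E$, they are independent modulo $H$, and each has depth at most $d-1$ over $H$. To see this, open the groups one at a time from the top. The current sets are independent modulo the current hub, so adding $b_G\in X(G)$ creates no new linear relation outside $G$.

A part of weight greater than $\delta$ is a single element $t$ with $X_t\subseteq H$. We call it *heavy*. We will specify a number $\theta=\theta(\delta)\in(0,\delta)$ that depends only on $\delta$ and the fixed parameters. A part of weight at most $\theta$ is *light*.

**Lemma 2.** *Among a constant number of candidates, there is a value of $\delta$ for which the parts that are neither heavy nor light have total weight at most $\epsilon$.*

*Proof.* Let $\delta_1=1/2$ and $\delta_{j+1}=\theta(\delta_j)$. The intervals $(\delta_{j+1},\delta_j]$ are disjoint, and each element lies in $d+1$ sets of the tree. So its part has weight in the $j$th interval for at most $d+1$ indices $j$. Average over $j\le\lceil(d+1)/\epsilon\rceil$. ∎

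Fix this $\delta$, and discard the intermediate parts by always passing on them. This loses at most $\epsilon$. Let $Q$ be the number of subspaces of $\mathbb F^h$, and set
$$\eta=\frac{\epsilon}{h},\qquad L=2+\frac1\epsilon,\qquad \gamma=\frac{\epsilon\eta^2}{mQL}.$$

#### The Relaxed Game

Call $v_t$ *large* if $\|v_t\|>\eta$. Round the entries of large valuations down to multiples of $\epsilon\eta$. This leaves a constant number of possible rounded valuations $v$. Let $p_{t,v}$ be the probability that $v_t$ is large and rounds to $v$. Then $\sum_v p_{t,v}\le w_t/\eta$.

The *small valuation* $v^\circ_t$ has the law of $v_t$ conditioned on not being large. If $v_t$ is always large, let $v^\circ_t=0$. In either case, $\mathbb E\|v^\circ_t\|\le\mathbb E\|v_t\|$.

A state of the *relaxed game* consists of a subspace $T\subseteq H$ and a subspace $S^i$ for each part $i$, all initially $0$. The space $T$ records how much of the hub has been used. For a subspace $R\subseteq\mathbb F^k\times H$, define
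$$R\circ T=\{(x,b)\in\mathbb F^k\times B:\ (x,b')\in R\text{ for some }b'\in b+T\}.$$
Also define $T^{R,0}=T$ and, for $Y\neq 0$,
$$T^{R,Y}=T+\{b:\ (x,b)\in R\text{ for some }x\in Y\}.$$

Signals are revealed as before. An element $t$ of part $i$ is played in three stages.

1. The gambler reports a subspace $R\supseteq\rho^H_t(S^i)$ and gains $f_t(\sigma,R\circ T)$. For heavy $t$, the report must equal $\rho_t^H(0)$.
2. With probability $p_{t,v}$, a *query* with valuation $v$ occurs. The gambler then chooses $Y$ permitted by $R\circ T$, gains $c(\sigma)v(Y)$, and replaces $T$ by $T^{R,Y}$.
3. The valuation $v^\circ_t$ is drawn independently. The gambler chooses $Y$ permitted by $\rho^H_t(S^i)$, gains $c(\sigma)v^\circ_t(Y)$, and adds $\iota_t(Y)$ to $S^i$.

The legal choices in stages 1 and 3 depend only on $S^i$. For a heavy element, stage 3 allows only $Y=0$. The expected gain at $t$ is at most $2w_t$, so every state has value in $[0,2]$. Let $OPT_{rel}$ be the value of the initial state.

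#### Profiles

We will have $\theta\le\gamma/2$. Cut every epoch into one or more intervals, called *blocks*, so that each heavy element is a block by itself and every other block has weight at most $\gamma$. This needs $O(m+1/\delta+1/\gamma)$ blocks.

A *scenario* for the $j$th block is a sequence $u=(T_1,\sigma_1,\dots,T_j,\sigma_j)$. Here $T_l$ is any subspace of $H$, and $\sigma_l$ is a possible signal before block $l$, which is blank if that block does not start an epoch. Write $I_u$ for the $j$th block and $T_u=T_j$. Write $c_u$ and $f_t(u,\cdot)$ for the coefficient and the report gains under these signals. The *successors* of $u$ are the scenarios $(u,T,\sigma)$.

A *parallel run* plays stages 1 and 3 in all scenarios at once, using one draw of the small valuations. It specifies a report $R_{u,t}$ and a stage-3 move $Y_{u,t}$ for every $u$ and every $t\in I_u$. These must be legal along every chain of successors. Given the run's internal randomness, $R_{u,t}$ must be determined by the small valuations before $t$, and $Y_{u,t}$ by those up to $t$.

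The *profile* of a parallel run is the random vector $Z$ with coordinates
$$Z_u=\sum_{t\in I_u}\Big(f_t(u,R_{u,t}\circ T_u)+c_u\,\mathbb E_{v_t^\circ}\big[v_t^\circ(Y_{u,t})\big]\Big),\qquad Z_{u,R,v}=\sum_{t\in I_u}p_{t,v}\,\mathbf 1[R_{u,t}=R].$$
The number of coordinates is at most a constant $D$ that does not depend on $\theta$. Heavy elements contribute the same vector in every run. Each coordinate of the contribution $Z^i$ of a light part $i$ lies in $[0,w(i)/\eta]$, and
$$\sum_{i\text{ light}}\big(w(i)/\eta\big)^2\le\theta/\eta^2. \tag{1}$$

Call a vector $y\ge0$ *admissible* if $y_u\le w(I_u)$ and $\sum_R y_{u,R,v}=\sum_{t\in I_u}p_{t,v}$ for all $u$ and $v$. Profiles and their convex combinations are admissible. An admissible vector satisfies $\sum_{R,v}y_{u,R,v}\le1$, and all its coordinates lie in $[0,1]$.

For admissible $y$ and a vector $a=(a_T)$ indexed by the subspaces of $H$, let
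$$\Phi_u(y,a)=y_u+a_{T_u}+\sum_{R,v}y_{u,R,v}\max_{Y\text{ permitted by }R\circ T_u}\Big(c_uv(Y)+a_{T_u^{R,Y}}-a_{T_u}\Big). \tag{2}$$
Define $\Psi_u(y)=\Phi_u(y,a)$ by backward induction. Here $a_T$ is the average of $\Psi_{(u,T,\sigma)}(y)$ over $\sigma$, and $a=0$ for the last block. Let $\Psi(y)$ be the average of $\Psi_{(0,\sigma)}(y)$ over the first signal. Thus $\Psi(y)$ is the value of a constant-size game with at most one query per block.

Since $\sum_{R,v}y_{u,R,v}\le1$, the function $\Phi_u(y,\cdot)$ is nondecreasing and convex. Adding a constant to all entries of $a$ adds the same constant to $\Phi_u$. Also $\Psi_u(y)\in[0,2]$, so every maximum in the recursion lies in $[0,L]$. Backward induction gives, for admissible $y$ and $y'$,
$$\Psi(y)\le\Psi(y')+L\,\|(y-y')^+\|_1. \tag{3}$$

#### Policies for Light Parts

Let $\zeta=\epsilon/(LD)$. Let $\Lambda$ be a $\zeta$-net, in the $\ell_1$ norm, of the probability vectors on the profile coordinates. Its size is bounded independently of $\theta$. We can therefore choose $\theta(\delta)$ so that
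$$\theta\le\min(\delta,\gamma)/2\qquad\text{and}\qquad|\Lambda|\sqrt\theta/\eta\le\zeta. \tag{4}$$

For a light part $i$ and $\lambda\in\Lambda$, let $U_i^\lambda$ be the largest value of $\lambda\cdot\mathbb E Z^i$ over parallel runs of part $i$ alone. This maximization is itself an extended instance, as follows.

Its boundary is $H$, its valuations are the $v_t^\circ$, its epochs are the blocks, and its signals are uniform pairs $(T,\sigma)$. Let $P_u$ be the probability of scenario $u$ under these signals, and let $\kappa=\min_uP_u$. Its coefficients and report gains are
$$c'(u)=\frac{\kappa}{P_u}\lambda_uc_u,\qquad f'_t(u,R)=\frac{\kappa}{P_u}\Big(\lambda_uf_t(u,R\circ T_u)+\sum_v\lambda_{u,R,v}\,p_{t,v}\Big).$$
Running a policy for this instance on all signal sequences, with the same internal randomness, gives a parallel run. Conversely, a parallel run gives a policy. The expected gain of the policy is $\kappa\,\lambda\cdot\mathbb EZ^i$.

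This instance has depth at most $d-1$ and weight at most $2w(i)/\eta$, and its other parameters are bounded by constants. We apply the induction hypothesis with accuracy $\kappa\zeta\eta/2$. It yields a polynomial-time policy $\pi_i^\lambda$ whose parallel run satisfies
$$\lambda\cdot\mathbb EZ^i\ge U^\lambda_i-\zeta\,w(i). \tag{5}$$
Let $y^\lambda$ be the expected profile when every light part $i$ independently uses $\pi^\lambda_i$. Let $K$ be the convex hull of $\{y^\lambda:\lambda\in\Lambda\}$.

#### Algorithm

**Algorithm 1.**

1. Apply Lemmas 1 and 2. Form the relaxed game and the policies $\pi^\lambda_i$.
2. For each $\lambda\in\Lambda$, simulate one parallel run in which every light part $i$ uses $\pi_i^\lambda$. Let $\hat y^\lambda$ be its profile.
3. From a $\zeta$-net, in the $\ell_1$ norm, of the distributions on $\Lambda$, choose $\alpha$ to maximize $\Psi(\hat y)$, where $\hat y=\sum_\lambda\alpha_\lambda\hat y^\lambda$.
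4. Play the relaxed game. Each light part $i$ independently draws $\lambda$ from $\alpha$ and follows $\pi^\lambda_i$ with fresh randomness. At the start of each block, it receives the current $T$ and the new signal. In scenario $u$, answer the first query of the block with the maximizer in the recursion for $\Psi_u(\hat y)$. Answer later queries of the block with $Y=0$.
5. Convert this play into a play of the extended instance, using Lemma 3 below.

Every step takes polynomial time. In particular, the expectations over $v^\circ_t$ in Step 2 are computed by rerunning the policy for each point of the support. The recursion has constant depth.

### 3.3 Analysis

#### Losses from the Relaxed Game

In the next lemma, $OPT$ refers to the instance obtained after Lemmas 1 and 2.

**Lemma 3.** *We have $OPT_{rel}\ge OPT-2\epsilon$. Conversely, a polynomial-time policy for the relaxed game gives one for the extended instance, with a loss of at most $2\epsilon$.*

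*Proof.* For the first claim, simulate an optimal policy, and let $S^*$ be its subspace. Always report $R=\rho^H_t(S^i)$. If a query occurs, give the simulated policy a corresponding large valuation, copy its move in stage 2, and choose $0$ in stage 3. Otherwise give it $v^\circ_t$, and copy its move in stage 3 if that is legal.

Inductively, $T$ and all the spaces $S^i$ lie in $S^*$. Hence $R\circ T\subseteq\rho_t^B(S^*)$. So our report gains at least as much as the simulated one, and the moves copied in stage 2 are permitted.

Suppose that a move $Y$ cannot be copied in stage 3. Then $\iota_t(x)-b\in S^i$ for some nonzero $x\in Y$ and some $b\in H$. Since $\iota_t(x)\notin S^*$, the move increases $\dim(S^*\cap H)$. This happens at most $h$ times and costs at most $h\eta=\epsilon$ in total. Rounding costs at most $\epsilon\eta\sum_{t,v}p_{t,v}\le\epsilon$.

For the converse, simulate the relaxed game. A large $v_t$ becomes a query, and $v_t^\circ$ is then drawn privately. Any other $v_t$ serves as $v^\circ_t$, with no query. A part is *live* until its first query has been answered. On a live part, report $R\circ T$ and copy the move made for the real valuation. On all other parts, pass.

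Let $S$ be the real subspace. We show that all choices are legal and that $S\cap H\subseteq T$ throughout. If $t$ lies in a live part $i$ and $b\in H$, then
$$\iota_t(x)-b\in S\quad\Longrightarrow\quad(x,b')\in\rho_t^H(S^i)\text{ for some }b'\in b+T. \tag{6}$$
Indeed, write $\iota_t(x)-b=s+s'$, where $s\in S^i$ and $s'$ comes from real moves in the other parts. Independence modulo $H$ gives $s'\in S\cap H\subseteq T$. Take $b'=b+s'$.

By (6), $R\circ T$ contains $\rho^B_t(S)$. So the report and the answer to a query are legal. After that answer, (6) gives $S\cap H\subseteq T^{R,Y}$. For a stage-3 move, (6) shows that $\iota_t(x)\notin S+H$ for all nonzero $x\in Y$. This move is therefore feasible and leaves $S\cap H$ unchanged.

A light part $i$ receives a query with probability at most $\theta/\eta\le\epsilon$. The gain in each later stage is bounded by a quantity independent of the earlier queries, and these quantities have total expectation at most $2w(i)$. Heavy elements lose nothing. The total loss is at most $2\epsilon$. ∎

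#### Losses from Delaying Information

**Lemma 4.** *Fix the signals revealed so far and the subspace $T$. Within an epoch, the value of a state of the relaxed game does not increase when time advances or when the spaces $S^i$ grow.*

*Proof.* Gains are nonnegative, and the gambler can leave the state unchanged in any stage. A report or move that is legal for some $S^i$ is also legal for every subspace of it. ∎

**Lemma 5.** *There is a parallel run whose profile satisfies $\mathbb E\Psi(Z)\ge OPT_{rel}-2\epsilon$.*

*Proof.* In scenario $u$, make the choices of stages 1 and 3 that an optimal policy makes when the hub state is $T_u$. Keep that hub state fixed throughout the block.

For each subspace $T$ of $H$, consider three values of the relaxed game. Each is evaluated at hub state $T$ and at the spaces $S^i$ that this run holds at the given moment in scenario $u$:

- $a^{start}_T$ is the value at the start of the block, after its signal;
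- $a^t_T$ is the value just before stage 3 of an element $t\in I_u$;
- $a^{end}_T$ is the value at the end of the block, before the next signal.

Let $V_u=a^{start}_{T_u}$. Write $\mathbb E_u$ for expectation conditioned on the small valuations before $I_u$. Summing the Bellman equations over the block gives
$$V_u=\mathbb E_u\Big[Z_u+a^{end}_{T_u}+\sum_{t\in I_u}\sum_vp_{t,v}\max_Y\big(c_uv(Y)+a^t_{T_u^{R,Y}}-a^t_{T_u}\big)\Big],$$
where $R=R_{u,t}$ and $Y$ ranges over the moves permitted by $R\circ T_u$.

By Lemma 4, $a^{start}\ge a^t\ge a^{end}$. Replacing $a^t$ by $a^{end}$ therefore lowers each maximum by at most $\sum_T(a^{start}_T-a_T^{end})$. In a heavy block, $a^t=a^{end}$. In any other block, the probabilities $p_{t,v}$ sum to at most $\gamma/\eta$. Thus
$$V_u\le\mathbb E_u\big[\Phi_u(Z,a^{end})+e_u\big],\qquad\text{where}\quad e_u:=\frac\gamma\eta\sum_T\big(a^{start}_T-a^{end}_T\big)\ge0. \tag{7}$$
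Along any chain of successors, the terms $e_u$ telescope within each epoch. Their sum is always at most $2mQ\gamma/\eta\le2\epsilon$.

Let $e_u^*$ be the largest sum of these terms along a chain starting at $u$. We claim that $V_u\le\mathbb E_u[\Psi_u(Z)+e^*_u]$, and prove it by backward induction. The entry $a^{end}_T$ is the average of $V_{(u,T,\sigma)}$ over $\sigma$, or zero in the last block. Substitute the induction hypothesis into (7), using that $\Phi_u$ is nondecreasing. The coordinates of $Z$ that occur in $\Phi_u$ are known at the end of the block. Since $\Phi_u$ is convex and commutes with adding constants, conditional Jensen's inequality proves the claim.

Averaging over the scenarios $(0,\sigma)$ proves the lemma. ∎

#### Results on Concentration

The run in Lemma 5 may correlate the parts arbitrarily, so its profile need not be concentrated. The next lemma shows that such correlation gains almost nothing.

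**Lemma 6.** *The profile of every parallel run satisfies $\mathbb E\Psi(Z)\le\max_{y\in K}\Psi(y)+3\epsilon$.*

*Proof.* Condition on the internal randomness of the run. Fix $\lambda\in\Lambda$ and a light part $i$. Define $W^i_t$ as the sum of two terms. The first is the contribution to $\lambda\cdot Z^i$ of the elements before $t$. The second is the largest expected contribution that the remaining elements of part $i$ can make, starting from its current subspaces in all current scenarios.

The Bellman inequality for part $i$ holds for every legal choice, and $v^\circ_t$ is independent of the whole past. Hence $W^i$ is a supermartingale with respect to the small valuations of all parts. It starts at $U_i^\lambda$, ends at $\lambda\cdot Z^i$, and changes only at elements of part $i$. It stays in $[0,r_i]$, where $r_i=w(i)/\eta$.

Let $M_i$ be the sum of the martingale differences $W^i_{t+1}-\mathbb E[W^i_{t+1}\mid\text{past}]$. Then $\lambda\cdot Z^i\le U_i^\lambda+M_i$. Since $r_i-W^i$ is a nonnegative submartingale,
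$$\mathbb E\big[(r_i-W^i_{t+1})^2\mid\text{past}\big]\ge(r_i-W^i_t)^2+\operatorname{Var}(W^i_{t+1}\mid\text{past}).$$
Summing over $t$ gives $\mathbb EM_i^2\le r_i^2$.

Different parts move at different times, so the variables $M_i$ are uncorrelated. By (1), their sum $M^\lambda$ satisfies $\mathbb E|M^\lambda|\le\sqrt\theta/\eta$. By (5),
$$\lambda\cdot(Z-y^\lambda)\le\zeta+M^\lambda .$$

Put $\xi=2\zeta+\sum_{\lambda\in\Lambda}|M^\lambda|$, so that $\mathbb E\xi\le3\zeta$ by (4). Since $\Lambda$ is a $\zeta$-net, every probability vector $\lambda$ has some $y\in K$ with $\lambda\cdot(Z-y)\le\xi$. By the minimax theorem, for each outcome there is a single $y\in K$ such that every coordinate of $Z-y$ is at most $\xi$. Now (3) gives $\Psi(Z)\le\max_K\Psi+LD\xi$. Take expectations. ∎

#### Losses from Steps 2–4 of Algorithm 1

**Lemma 7.** *The policy in Step 4 has expected gain at least $\max_{y\in K}\Psi(y)-6\epsilon$ in the relaxed game.*

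*Proof.* When the light parts act independently, (1) bounds the standard deviation of each profile coordinate by $\sqrt\theta/\eta$. Hence $\mathbb E\sum_\lambda\|\hat y^\lambda-y^\lambda\|_1\le D\zeta$. Moving $\alpha$ to a nearest point of the net changes a mixture by at most $D\zeta$ in the $\ell_1$ norm. By (3),
$$\mathbb E\Psi(\hat y)\ge\max_K\Psi-2\epsilon.$$

Let $Z$ be the profile of the parallel run of the policies used in Step 4. Given $\alpha$, the parts are independent, and $Z$ has mean $\sum_\lambda\alpha_\lambda y^\lambda$. Therefore $L\,\mathbb E\|Z-\hat y\|_1\le2LD\zeta=2\epsilon$.

The actual play agrees with this parallel run on the scenarios that occur. Replace each stage-3 gain by its expectation over $v^\circ_t$, which does not change the expected total. Then condition on Step 2, on the randomness of the parts, and on the small valuations. This fixes $Z$ and $\hat y$. Only the signals and the queries remain random.

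Consider a scenario $u$ whose block is not heavy. A query occurs in it with probability at most $\gamma/\eta$. The report gains can differ from those counted in $Z_u$ only after a query, which costs at most $(\gamma/\eta)w(I_u)$. The probabilities that the first query has report $R$ and valuation $v$ differ from $Z_{u,R,v}$ by at most $(\gamma/\eta^2)w(I_u)$ in total. Neither error occurs in a heavy block.

The policy uses the maximizers in the recursion for $\Psi(\hat y)$, and those maxima lie in $[0,L]$. By backward induction in (2), its conditional expected gain is at least
$$\Psi(\hat y)-L\|Z-\hat y\|_1-\frac\gamma\eta-\frac{L\gamma}{\eta^2}.$$
Each of the last two terms is at most $\epsilon$. ∎

#### Putting Everything Together

*Proof of Proposition 1.* Lemmas 1 and 2 lose $2\epsilon$, and the two directions of Lemma 3 lose $4\epsilon$. By Lemmas 5, 6 and 7, Step 4 gains at least $OPT_{rel}-11\epsilon$. So Algorithm 1 loses at most $17\epsilon$. Running it with $\epsilon/17$ completes the induction. ∎

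## 4 Bayesian Selection with Excluded Minors

In this section we reduce to bounded depth and turn the additive guarantee into a multiplicative one.

**Theorem 3.** *Bayesian online selection has a PTAS on each of the following classes:*

*(a) regular matroids with no minor isomorphic to $M(K_r)$ or $M^*(K_r)$, for fixed $r$;*

*(b) the matroids $M(G)$ and $M^*(G)$ of $K_r$-minor-free multigraphs $G$, for fixed $r$;*

*(c) matroids of bounded branch-width represented over a fixed finite field.*

For a fixed planar graph $G$, the $\mathbb F$-representable matroids with no $M(G)$ minor have bounded branch-width [14]. They are therefore covered by (c).

### 4.1 Removing Long Circuits

An *arrangement* is a finite family of subspaces, called its *members*. A *circuit* is a minimal linearly dependent list of vectors taken from distinct members. The *circumference* is the largest length of a circuit. We view a represented matroid as the arrangement of the spans of its elements.

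**Definition 2.** A class of arrangements, possibly given with auxiliary data, is *thinnable* if the following holds for every $\epsilon>0$. There are a constant $\ell$ and a randomized polynomial-time algorithm that deletes each member with probability at most $\epsilon$ and always leaves circumference at most $\ell$.

**Lemma 8.** *Fix $k,\ell\ge1$. For an arrangement of circumference at most $\ell$ whose members have dimension at most $k$, a decomposition of depth $((k+1)\ell)^2$ can be found in polynomial time.*

*Proof.* Form a matroid with one element for each nonzero vector of each member. A circuit of this matroid has at most $k+1$ vectors from any one member. If it meets several members, then summing its dependency within each member gives a circuit of the arrangement. So its size is at most $\ell'=(k+1)\ell$.

We use a theorem of Seymour (see [10]): if $C$ is a largest circuit of a connected matroid $M$, then every circuit of $M/C$ is smaller than $C$.

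Work modulo the current space $B$. The vectors of a member that remain nonzero lie in one component, because any two of them are parallel or form a triangle with their sum. Group the members by these components, and let each member contained in $B$ be a group by itself.

For each component, add to $B$ the vectors of a largest circuit, one at a time. Such a circuit can be found by enumeration. If the component is a coloop, add its one vector. Then recurse in each group. By Seymour's theorem there are at most $\ell'$ rounds, and each adds at most $\ell'$ vectors. ∎

A *tree decomposition* of an arrangement assigns its members to the nodes of a rooted tree. For a node $u$, let $A_u$ be the span of the members at or below $u$, and let $O_u$ be the span of all other members. Put $\partial_u=A_u\cap O_u$. The *adhesion* is $\max_u\dim\partial_u$. The *torso* at $u$ is the arrangement consisting of the members at $u$ and the spaces $A_c$ of its children $c$, all taken modulo $O_u$.

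**Lemma 9.** *Fix $a$ and a thinnable class $\mathscr C$. The arrangements given with a tree decomposition of adhesion at most $a$, with all torsos in $\mathscr C$, form a thinnable class.*

*Proof.* Scale the vectors of any circuit so that they sum to zero. Let $y_u$ be the sum of those at or below $u$. Then $y_u\in\partial_u$. Moreover, $y_u\ne0$ whenever the subtree of $u$ contains some but not all of the circuit.

We use induction on $a$. If $a=0$, every circuit lies at a single node and is a circuit of its torso. It suffices to thin each torso and carry out the deletions of original members.

Now let $a\geq 1$. Put $\delta=\epsilon/(1+2aq^a)$ and $p=\lceil1/\delta\rceil$.

**Zones.** Declare the root to be a *top*. The *zone* of a top $s$ consists of $s$ and all its descendants $u$ with $A_u\cap O_s\neq0$. This is a subtree. Nodes outside the zone whose parents lie in it are new tops, which we call the *heirs* of $s$. The zones partition the tree. The *generation* of a top is the number of tops above it.

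The *zone arrangement* of $s$ consists of the members in its zone and the spaces $A_c$ of its heirs $c$, all modulo $O_s$. Assign each $A_c$ to the parent of $c$. The zone is then a tree decomposition of this arrangement, with the same torsos as before. Its adhesion at $s$ is zero. By the modular law, its adhesion at $u\ne s$ is
$$\dim\big((A_u+O_s)\cap O_u\big)-\dim O_s=\dim\partial_u-\dim(A_u\cap O_s)\le a-1.$$

By induction, thin every zone arrangement with parameter $\delta$, leaving circumference at most some constant $\ell\geq1$. Carry out the deletions of original members. If the thinning deletes $A_c$ for an heir $c$, *mark* $c$ instead. Also choose a uniform residue modulo $p$, and mark all tops whose generation has that residue. Each top is marked with probability at most $2\delta$.

**Cutting at a marked top.** For a marked top $s$, take a basis of the linear functionals on $\partial_s$. We extend each of these at most $a$ functionals to $A_s$. We then delete every member at or below $s$ on which one of the extensions is nonzero. Afterwards, the span of the surviving members at or below $s$ meets $\partial_s$ only in $0$.

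A functional $\varphi$ is extended from the top down. Suppose it is known on $\partial_u$. If it vanishes there, *stop* and set $\varphi=0$ on $A_u$. Otherwise, extend it uniformly at random to the span $F_u$ of the members at $u$ and the spaces $\partial_c$ of the children of $u$. Then continue at the children.

This procedure is well defined. We have $\partial_u\subseteq F_u$, and functionals on $F_u$ and on the spaces $A_c$ that agree on each $\partial_c$ combine into a functional on $A_u$. Both facts follow from $A_c\cap O_c=\partial_c$.

Let $s'$ be a top at or below $s$, let $c$ be an heir of $s'$, and condition on $\varphi|_{\partial_{s'}}$. Without the stopping rule, the procedure would produce a uniform extension to $A_{s'}$. Since $\partial_c\cap\partial_{s'}\subseteq A_c\cap O_{s'}=0$, this extension would vanish on $\partial_c$ with probability at least $q^{-a}$. Stopping only increases that probability.

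Hence $\varphi$ is nonzero on a member whose zone lies $j$ generations below $s$ with probability at most $(1-q^{-a})^j$. In total, a member is deleted with probability at most
$$\delta+2\delta a\sum_{j\ge0}(1-q^{-a})^j=\epsilon .$$

**Surviving circuits.** Take a surviving circuit, and let $s$ be the lowest top whose subtree contains it. Call a top $c$ strictly below $s$ *used* if its subtree meets the circuit. Then $0\ne y_c\in\partial_c$, so $c$ is unmarked. Used tops are therefore fewer than $p$ generations below $s$.

Let $s'$ be $s$ or a used top. List the circuit vectors in its zone, together with the vectors $y_c$ of its used heirs. They come from distinct surviving members of the zone arrangement. Their space of linear relations has dimension at most one, and their sum lies in $\partial_{s'}$.

Modulo $O_{s'}$, they therefore sum to zero and have a space of relations of dimension at most $a+1$. So they are covered by at most $a+1$ fundamental circuits, and the list has at most $(a+1)\ell$ entries. Applying this over $p$ generations, the circuit has length at most $((a+1)\ell)^p$. ∎

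### 4.2 Thinnable Matroids

**Lemma 10.** *The three classes in Theorem 3 are thinnable.*

*Proof.* **Class (c).** A branch decomposition of bounded width can be found in polynomial time [16]. It has bounded adhesion, and its torsos have at most three members. Apply Lemma 9.

**Class (b).** For fixed $r$ and $p$, the edges of a $K_r$-minor-free graph can be partitioned in polynomial time into $p$ sets such that deleting any one set leaves bounded treewidth [7, 9]. The same holds with contraction in place of deletion [8]. Parallel edges can be kept in the same set.

Recover a graph from the matroid [29]. In the graphic case, use the first partition. In the cographic case, use the second, since deletion in $M^*(G)$ is contraction in $G$. Delete a uniformly random set of the partition from the matroid. Graphs of bounded treewidth have cycle matroids of bounded branch-width, and branch-width is invariant under duality. Now apply (c).

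**Class (a).** View a simple binary matroid as a set of nonzero vectors, or *points*. We use Seymour's decomposition theorem [25] in the following form. Let $N$ be a regular point set with more than ten points that is neither graphic nor cographic. Then $N$ has a partition $(P_1,P_2)$ with these properties:

- the space $J=\langle P_1\rangle\cap\langle P_2\rangle$ has dimension at most two;
- each set $N_i=P_i\cup(J\setminus0)$ is smaller than $N$ and is isomorphic to a minor of $N$.

Such a partition can be found in polynomial time [28].

Start with the points of our matroid and split repeatedly. Since $|N_1|+|N_2|\le|N|+6$, induction shows that a set of $n>10$ points needs at most $n-10$ splits. We maintain a tree of pieces, in which $N_1$ and $N_2$ are joined by an edge labelled $J$.

When $N$ is split, the points of any older label at $N$ lie together in one $N_i$, and we attach that edge there. Indeed, if the label has three points, two of them lie in the same $P_i$. The third then lies in $P_i$ or in $J$.

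Splitting preserves the identity
$$\text{total rank}=\sum_{\text{pieces }N_u}\dim\langle N_u\rangle-\sum_{\text{labels }J}\dim J.$$
For any subtree, the corresponding expression is an upper bound on its rank. It follows that the spans of the two sides of an edge meet exactly in its label.

Root the tree. Assign each element to a piece containing its vector, and assign loops arbitrarily. This tree decomposition has adhesion at most two. It remains to thin the torso at a piece $N_u$.

The space $O_u\cap\langle N_u\rangle$ lies in the label above $u$, so it is spanned by points of $N_u$. Thus $N_u$ modulo $O_u$ is a contraction of $N_u$, up to loops. It belongs to class (b) or has at most ten elements. Thin it with parameter $\epsilon/3$. Delete a member at $u$ if its point is deleted. Delete $A_c$ if any point in the label above $c$ is deleted.

In a torso circuit of length at least three, the vector taken from $A_c$ lies in $\partial_c$, and so it is a point of that label. Such a circuit is therefore a circuit of $N_u$ modulo $O_u$. If it survives, its length is bounded. The torsos are thus thinnable, and Lemma 9 applies. ∎

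### 4.3 Trimming Parallel Elements

The sum of the expected values can be far larger than $OPT$ when many elements are parallel. The next lemma removes this problem. Only the case $\beta=1$ is needed for matroids.

**Lemma 11.** *Let $v_1,\dots,v_s$ be independent values in arrival order, and let $\mu=\mathbb E\max_ev_e$. Declare each index private independently with probability $\beta>0$. Given the private indices, one can compute in polynomial time functions $v'_e$ of $v_e$, with $0\le v'_e\le v_e$, such that:*

*(i) $\mathbb E\sum_ev_e'\le C\mu$, where the expectation includes the choice of private indices and $C$ depends only on $\epsilon$ and $\beta$;*

*(ii) for every $e$ and every realization of $v_e$, either $v_e'\ge v_e-\epsilon\mu$, or some stopping rule on the later private indices has expected trimmed value at least $v_e-3\epsilon\mu$.*

*Proof.* We may assume $\mu>0$. Keep all values above $2\mu$. With probability at least $1/2$ there is no such value, so independence gives $\sum_e\mathbb E\big[v_e\mathbf 1[v_e>2\mu]\big]\le2\mu$.

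Round all other values down to multiples of $\epsilon\mu$. For each of the at most $2/\epsilon$ positive levels, scan the indices backwards from $s$. Stop once the probabilities of this level at the scanned private indices sum to at least $\ln(1/\epsilon)$. At unscanned indices, replace this level by zero.

Whether an index is scanned is independent of whether it is private. So the expected total probability kept at each level is at most $(1+\ln(1/\epsilon))/\beta$, which proves (i). If a level was removed at $e$, then a later private index attains it with probability at least $1-\epsilon$. Stopping at the first such index proves (ii). ∎

#### Putting Everything Together

*Proof of Theorem 3.* By Lemma 10, Observation 1 and Lemma 8, we may assume that the matroid has a decomposition of constant depth $d$. This costs a factor $1-\epsilon$ in expectation. Discard all loops.

The parallel classes can be coloured with $1+q+\dots+q^{d-1}\le q^d$ colours so that each colour is independent. This follows by induction on the depth. In a group $G$, each parallel class modulo $b_G$ comes from at most $q$ classes, and the class of $b_G$ needs one more colour. Different groups can share colours.

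Let $\mu_P$ be the expected maximum value in a parallel class $P$. Applying the single-item prophet inequality [20] to every class of the best colour gives $\sum_P\mu_P\le2q^d\,OPT$.

Apply Lemma 11 to each class, with $\beta=1$ and with $\epsilon/q^d$ in place of $\epsilon$. In the trimmed instance, simulate an optimal policy. When it selects an element, either select that element or use the stopping rule in (ii). Exchanging an element for a parallel one preserves independence. So trimming costs at most $6\epsilon\,OPT$.

By (i), the expected trimmed values sum to at most $C'\,OPT$ for a constant $C'$. Apply Theorem 2 with accuracy $\epsilon/C'$. The real values are at least the trimmed ones, so the expected gain is $(1-O(\epsilon))OPT$. ∎

### 4.4 Extending to Matchings

We consider two models on a known simple graph with a known arrival order. With *edge arrivals*, the edges have independent values. With *vertex arrivals* [22], the graph is bipartite and has fixed edge weights. Each online vertex appears independently with a known probability, and can then be matched to a free offline neighbour. In both models, the selected edges must form a matching.

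**Theorem 4.** *For fixed $r$, both models have a PTAS on $K_r$-minor-free graphs.*

*Proof.* These graphs have bounded degeneracy, so we can orient the edges with out-degree at most a constant $\Delta$.

We use a random operation called *dedication*. Each participating vertex independently picks at most one of its out-edges, each with probability $\epsilon/\Delta$. A picked edge is *private*, and all other edges at its tail are deleted. An edge is deleted with probability at most $2\epsilon$. The argument of Observation 1 also applies to deleted edges.

**Bounding online degrees.** In the vertex model, let $k=\Delta+\lceil(\Delta/\epsilon)\ln(1/\epsilon)\rceil$, and perform dedication at the offline vertices. Consider an online vertex of original degree greater than $k$. With probability at least $1-\epsilon$, one of its $k$ heaviest edges is private. In that case its edges outside these $k$ can be deleted at no loss. Otherwise, delete the vertex. Now all online degrees are at most $k$.

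**Bounding the total weight.** In the vertex model, let the value of an edge be its weight if its online end appears, and zero otherwise. In both models, let $\mu_z$ be the expected maximum value on the in-edges of a vertex $z$.

We claim that $\sum_z\mu_z\le8\Delta\,OPT$. Consider dedication at all vertices with $\epsilon=1/2$. Each edge is private and survives with probability at least $1/(4\Delta)$. These edges form disjoint stars, and in each star the gambler can earn half the expected maximum. This proves the claim.

Now perform a fresh dedication at all vertices, with parameter $\epsilon$. For every vertex $z$ that is not an online vertex, its in-edges have independent values. Trim them by Lemma 11 with $\beta=\epsilon/\Delta$.

To bound the loss, simulate an optimal policy and skip the deleted edges. If it selects a surviving in-edge of $z$, then all private in-edges of $z$ survive, and their tails have no other edges. So the substitution in (ii) preserves the matching. The expected loss is $O(\epsilon\Delta)OPT$.

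The in-edges of an online vertex $z$ have total expected value at most $k\mu_z$. Together with (i), this bounds the expected total value of all edges by a constant times $OPT$.

**Bounding the depth.** Give each vertex its own unit vector over $\mathbb F_2$. In the edge model, $\iota_e$ maps the unit vectors of $\mathbb F_2^2$ to those of the two ends, and only the move $Y=\mathbb F_2^2$ has value. In the vertex model, $\iota_t$ maps unit vectors to those of the neighbours of $t$, and only the corresponding coordinate lines have value. Both are instances of subspace selection.

Delete each edge with probability $\epsilon$, or $\epsilon/k$ in the vertex model, so that the treewidth is bounded [7, 9]. In the vertex model, also delete each online vertex that lost an edge. Find a tree decomposition of the graph of bounded width [4]. In the vertex model, add to each bag the neighbours of its online vertices.

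The coordinates of each member now lie in one bag of bounded size. By duplicating bags, we obtain a binary tree with at most one member per node and with bounded adhesion. Lemmas 9 and 8 reduce the instance to bounded depth, and Theorem 2 completes the proof. ∎

## 5 Hardness of Bayesian Selection

**Theorem 5.** *Unless NP = RP:*

*(a) for every constant $\epsilon>0$, no polynomial-time policy gains $(4/5+\epsilon)OPT$ on all binary matroids;*

*(b) there is no PTAS for graphic matroids;*

*(c) there is no PTAS for cographic matroids.*

Part (b) is due to DeHaan and Pashkovich [6], who prove the stronger statement of PSPACE-hardness. We include it because it follows from the reduction for (a).

All our instances have two phases. Elements of the first phase have deterministic values. Each of the $s$ elements of the second phase has value $\omega/p$ with probability $p=\epsilon/s$, and value zero otherwise. For an independent set $A$ of first-phase elements, define
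$$\operatorname{score}(A)=\operatorname{value}(A)+\omega\cdot\#\{\text{second-phase elements not spanned by }A\}.$$

A policy that selects $A$ gains at most $\operatorname{score}(A)$ in expectation. By taking the first nonzero offer of the second phase when this is feasible, it gains at least $(1-\epsilon)\operatorname{score}(A)$.

So the first phase of an $\alpha$-approximate policy produces a set whose expected score is at least $\alpha(1-\epsilon)$ times the maximum. By repetition, we find a set with at least $\alpha-2\epsilon$ times the maximum score, with high probability. It therefore suffices to prove that the maximum score is NP-hard to approximate.

### 5.1 Reduction from Parity Equations

Take $m$ linear equations over $\mathbb F_2$ in variables $x_1,\dots,x_n$, each with exactly $j$ variables. Let $x_i$ occur in $d_i$ equations. By taking disjoint copies, we may assume $d_i/m\le\epsilon$ for all $i$. Let $\nu$ be the largest fraction of equations that can be satisfied. We use a binary vector space with basis $e_1,\dots,e_n,g$.

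**First Phase.** For each $i$, the vectors $e_i$ and $e_i+g$ arrive, each with value $d_i/(2m)$.

**Second Phase.** For each equation $\sum_{i\in I}x_i=b$, the vector $\sum_{i\in I}e_i+(b+1)g$ arrives. We set $\omega=1/m$.

**Lemma 12.** *The maximum score lies between $j/2+\nu$ and $j/2+\nu+\epsilon$.*

*Proof.* Read the selection of $e_i+x_ig$ as assigning the value $x_i$. Suppose that $A$ has at most one vector from each pair. Then an equation's vector is spanned exactly when all its variables are assigned and the equation is violated. So a full assignment has score $j/2$ plus the fraction of equations that it satisfies.

An independent set contains both vectors of at most one pair. Dropping one of them costs at most $\epsilon$. If $x_i$ is unassigned, assign it uniformly at random. This adds value $d_i/(2m)$, while each of its $d_i$ equations becomes spanned with probability at most $1/2$. So the expected score does not decrease. Repeating this gives a full assignment. ∎

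*Proof of Theorem 5(a) and (b).* For $j=3$, it is NP-hard to distinguish $\nu\ge1-\epsilon$ from $\nu\le1/2+\epsilon$ [15]. The maximum score is at least $5/2-\epsilon$ in the first case and at most $2+2\epsilon$ in the second. This proves (a).

For (b), take $j=2$ and let every right-hand side be $1$. This is Max-Cut, which is NP-hard to approximate within some constant [15] and has $\nu\ge1/2$. The matroid is graphic on the vertices $z,z',1,\dots,n$. The vector $e_i$ is the edge $iz$, the vector $e_i+g$ is the edge $iz'$, and the vector $e_i+e_{i'}$ is the edge $ii'$. ∎

### 5.2 Reduction from Three-Dimensional Matching

We use the tree augmentation gadget of Frederickson and JáJá [12], which also underlies the APX-hardness result in [19].

An instance of three-dimensional matching has disjoint sets $W,X,Y$ of size $n$ and $m$ triples in $W\times X\times Y$. There are constants $b$ and $\epsilon_0>0$ for which the following problem is NP-hard [23]. Given an instance in which every point lies in between $1$ and $b$ triples, decide whether it has a perfect matching or every matching has size at most $(1-\epsilon_0)n$.

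Build a tree whose root is adjacent to all of $W\cup X\cup Y$. For each triple $j=(w,x,y)$, attach two new leaves $a_j,a'_j$ to $w$. Add three non-tree edges, called *links*: $a_jx$, $a_j'y$ and $a_ja'_j$. We use the cographic matroid of this graph.

**First Phase.** The $3m$ links arrive, each with value $1$.

**Second Phase.** The $3n+2m$ tree edges arrive, with $\omega=1$.

*Proof of Theorem 5(c).* Every set $A$ of links is independent. A tree edge is not spanned by $A$ exactly when it is *covered* by a link outside $A$, meaning that it lies on the tree path between the ends of that link.

Any uncovered tree edge can be covered by giving up one more link, which does not lower the score. So the maximum score is $3n+5m-\tau$, where $\tau$ is the least number of links that cover the tree.

A perfect matching gives a cover of size $m+n$. Take $a_jx$ and $a_j'y$ for its triples, and $a_ja_j'$ for all other triples.

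Conversely, take a cover of size $m+n+z$. It touches all $2m+2n$ leaves, so at most $2z$ leaves meet more than one of its links. For each $w\in W$, some triple $j=(w,x,y)$ supplies a link covering the edge from $w$ to the root. For all but at most $2bz$ of these $n$ triples, each of the leaves $a_j,a'_j,x,y$ meets exactly one link of the cover. Such a triple has both $a_jx$ and $a_j'y$ in the cover, so these triples are disjoint. Hence there is a matching of size at least $n-2bz$.

The maximum scores in the two cases therefore differ by at least $\epsilon_0n/(2b)$. Both are $O(n)$, which proves (c). ∎

### 5.3 Putting Everything Together

*Proof of Theorem 1.* Every graphic matroid is a minor of some $M(K_r)$, and every cographic matroid is a minor of some $M^*(K_r)$. If $\mathscr M$ omits a matroid of each kind, it therefore omits both $M(K_r)$ and $M^*(K_r)$ for some $r$, and Theorem 3(a) gives a PTAS. Otherwise $\mathscr M$ contains all graphic matroids or all cographic matroids, and Theorem 5(b) or (c) applies. ∎
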